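\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Hyperuniformity of self-affine point processes}
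\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the diffraction decays at the origin for substitution rules whose expansion need not be a similarity. For rules of finite type with diagonalizable expansion, in any dimension $d$, the mass of the Euclidean ball of radius $r$ either decays faster than every power of $r$ or is comparable to $r^\alpha|\log r|^m$. The exponent is given by a formula of Bedford--McMullen type, and hyperuniformity is equivalent to $\alpha>d$. Finite type holds for all tilings of finite local complexity whose expansion has Pisot or integer eigenvalues. It cannot be omitted: we construct a planar family with constant expansion and substitution matrix which is hyperuniform for almost every parameter, is not hyperuniform for any rational parameter, and has no exponent for a residual set of parameters. For arbitrary rules we extend the bound of Roca Gonz\'alez in terms of the substitution matrix.
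\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperuniformity}

The subject of this article is the density fluctuations of \emph{self-affine point processes}. These are obtained by marking the tiles of a substitution tiling whose expansion may stretch different directions at different rates.

Following Torquato and Stillinger \cite{TS}, a stationary point process $\Phi$ on $\R^d$ is called \emph{hyperuniform} if $\Var\Phi(B_R)=o(R^d)$ for Euclidean balls $B_R$. For substitution tilings of the line, the order of the fluctuations was predicted by O\u{g}uz, Socolar, Steinhardt and Torquato \cite{OSST} and established in several cases by Baake and Grimm \cite{BG19}. Roca Gonz\'alez \cite{RG} proved a general upper bound for scalar expansions and deduced a sufficient condition for hyperuniformity when $d\le2$.

We allow general linear expansions in every dimension, and we obtain the exact order together with a necessary and sufficient condition. Here is a special case. By a \emph{Pisot number} we mean an algebraic integer whose conjugates, other than itself and its complex conjugate, lie in the open unit disc. Rational integers are included.

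\begin{introtheorem}\label{intro:pisot}
Let $\Phi$ be the point process of a primitive self-affine tiling of $\R^d$ with finite local complexity. Suppose that the expansion is diagonalizable over $\C$ and that its eigenvalues of non-minimal modulus are Pisot numbers. Let $\alpha\in(0,\infty]$ be the exponent in Theorem~\ref{intro:main}. Then $\Phi$ is hyperuniform if and only if $\alpha>d$. If $\alpha<d+1$, there is an integer $m\ge0$ with
\[
\Var\Phi(B_R)\asymp R^{2d-\alpha}(\log R)^m ,
\]
and if $\alpha>d+1$, then $\Var\Phi(B_R)=O(R^{d-1})$.
\end{introtheorem}

One would like such a law for all self-affine tilings. This is false, already for two prototiles in the plane.

\begin{introtheorem}\label{intro:counter}
There are primitive stone substitution rules $\cS_s$, $s\in\R$, on $\R^2$, all with expansion $\operatorname{diag}(16,2)$ and the same $2\times2$ substitution matrix, whose point processes $\Phi^s$ have the following properties.
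\begin{enumerate}
\item For every rational $s$ we have $\Var\Phi^s(B_R)\asymp R^{5/2}$, so $\Phi^s$ is not hyperuniform.
\item For almost every $s$ we have $\Var\Phi^s(B_R)=O(R^{7/4}\log^2R)$, so $\Phi^s$ is hyperuniform.
\item For a residual set of $s$, the ratio $R^{-2}\Var\Phi^s(B_R)$ has lower limit $0$ and upper limit $\infty$, and the diffraction $\hat\eta^s$ satisfies
\[
\liminf_{r\to0}\frac{\log\hat\eta^s(B_r)}{\log r}=\frac32,\qquad
\limsup_{r\to0}\frac{\log\hat\eta^s(B_r)}{\log r}\ge\frac94 .
\]
\end{enumerate}
\end{introtheorem}

\subsubsection{Self-affine point processes and substitution rules}

A substitution rule $\cS=(Q,\bm\Delta)$ consists of an expanding linear map $Q$ and finite sets $\Delta_{jk}\subset\R^d$, $j,k\in[\ell]$. The set $\Delta_{jk}$ lists the positions of the tiles of color $j$ in an expanded tile of color $k$. A primitive stone rule determines a tuple of point processes $\bm\Phi=(\Phi_1,\dots,\Phi_\ell)$, one for each color; see Section~\ref{sec:renorm}. For weights $w\in\C^\ell$ put $\Phi_w=\sum_jw_j\Phi_j$. The point process of the tiling corresponds to $w=(1,\dots,1)$.

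The substitution matrix $M=(\#\Delta_{jk})$ has Perron--Frobenius eigenvalue $q=|\det Q|$. Let $\mu_*$ be the largest modulus of its other eigenvalues. Let $\mu_w$ be the largest modulus of an eigenvalue $\mu\ne q$ whose generalized eigenspace is not annihilated by the row vector $w$. Empty maxima are $0$. The criterion from which we start reads as follows.

\begin{theorem}[Roca Gonz\'alez \cite{RG}]
Let $Q=\lambda I$ and $d\le2$. If $\mu_w<\lambda^{d/2}$, then $\Phi_w$ is hyperuniform.
\end{theorem}

For a general planar expansion this threshold splits into two.

\begin{introtheorem}\label{intro:plane}
Let $\cS$ be any primitive stone rule on $\R^2$, and let $\lambda_{\min}\le\lambda_{\max}$ be the moduli of the eigenvalues of $Q$.
\begin{enumerate}
\item If $\mu_w<\lambda_{\min}$, then $\Phi_w$ is hyperuniform.
\item If $\mu_w>\lambda_{\max}$ and the tiles are polygons, then $\Phi_w$ is not hyperuniform.
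\end{enumerate}
\end{introtheorem}

Theorem~\ref{thm:matrix} gives a version for all dimensions. Both thresholds are sharp (Remark~\ref{rem:sharp}). Between them, $Q$, $M$ and $w$ do not determine the answer, even for tilings by unit squares (Example~\ref{ex:same}).

\subsubsection{Diffraction}

Let $\hat\eta_w$ be the centered diffraction of $\Phi_w$. By a theorem of Bj\"orklund and Hartnick \cite{BH}, hyperuniformity is equivalent to $\hat\eta_w(B_r)=o(r^d)$ as $r\to0$. The main theorem of \cite{RG} states that, for $Q=\lambda I$ and every $\varepsilon>0$,
\begin{equation}\label{eq:RG}
\hat\eta_w(B_r)=O(r^{2\beta-\varepsilon}),\qquad
\beta=\min(d-\log_\lambda\mu_w,\ d+1-\log_\lambda\mu_*).
\end{equation}

For general $Q$, let $\lambda_1>\dots>\lambda_p>1$ be the distinct moduli of its eigenvalues, and put
\begin{equation}\label{eq:h}
h_1=\frac1{\log\lambda_1},\qquad
h_i=\frac1{\log\lambda_i}-\frac1{\log\lambda_{i-1}}\quad(2\le i\le p).
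\end{equation}
We say that a rule has \emph{finite type} if, for $2\le i\le p$, the differences between tile positions project to a locally finite set in the directions expanded faster than $\lambda_i$ (Definition~\ref{def:ft}). Our main result is the following.

\begin{introtheorem}\label{intro:main}
Let $\cS$ be a primitive stone rule of finite type on $\R^d$ with $Q$ diagonalizable over $\C$, and let $w\in\C^\ell$. Either $\hat\eta_w(B_r)$ decays faster than every power of $r$, in which case we set $\alpha=\infty$, or
\[
\hat\eta_w(B_r)\asymp r^\alpha|\log r|^m,\qquad
\alpha=\sum_{i=1}^ph_i\log\frac1{|\theta_i|},
\]
for an integer $m\ge0$. Each $\theta_i$ is an eigenvalue of an explicit finite matrix $K_i$, divided by a product of eigenvalues of $Q$. In both cases $\Phi_w$ is hyperuniform if and only if $\alpha>d$.
\end{introtheorem}

Theorem~\ref{thm:main} specifies which $\theta_i$ occur. It also shows that the exponent exists, with the same formula, when $Q$ is not diagonalizable. For block substitutions, the criterion reduces to a computation with rational matrices (Theorem~\ref{thm:lattice}).

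For $p=1$ the finite type condition is empty, and $K_1$ is a multiple of $(M\otimes M)^\top$. The substance of the theorem is the case $p\ge2$, where $K_2,\dots,K_p$ record how the projections of the tiles overlap.

Finite local complexity implies finite type unless, for some $i$, an eigenvalue of modulus greater than $\lambda_i$ has a Galois conjugate with modulus in $[1,\lambda_i]$ (Theorem~\ref{thm:flc}). We do not know whether the exponent exists for all tilings of finite local complexity in this remaining case. We also do not decide hyperuniformity when $\alpha=d$ and $Q$ is not diagonalizable.

\subsubsection{Renormalisation}

The renormalisation relations of Baake, G\"ahler and Ma\~nibo \cite{BGM} compare the diffraction on a set $E$ with the diffraction on $Q^\top E$. For a similarity they carry $B_r$ to a ball of unit size. For $p\ge2$ they carry it to a long thin ellipsoid, so the behavior of the Fourier cocycle near the origin, on which \cite{RG} rests, no longer suffices.

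We renormalise in $p$ stages, the $i$-th lasting about $h_i|\log r|$ steps. Whenever a group of directions reaches unit size, we pass from frequency space to physical space in those directions only. Finite type makes the physical variables discrete, and each stage is then governed by a compact operator. Monotonicity of the diffraction mass rules out cancellation between the leading terms of the resulting product, which gives the lower bound.

\subsubsection{Related work}

Exact asymptotics of spectral measures at the origin were found by Bufetov and Solomyak \cite{BS14} on the line and by Emme \cite{Emme} for self-similar polyhedral tilings. They assume a simple dominant second eigenvalue larger than $\lambda^{d-1}$. Our proof of Theorem~\ref{intro:plane}(ii) adapts the deviation estimates of \cite{BS13}, which have self-affine counterparts in the work of Schmieding and Trevi\~no \cite{ST}. Upper bounds for spectral measures of substitution tilings appear in \cite{SoT,MM}, and a transport approach to hyperuniformity of tilings in \cite{LK}. Dependence of hyperuniformity on the arithmetic of a parameter was discovered for cut-and-project sets in \cite{BH}.

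Several of our tools come from other subjects. The weights \eqref{eq:h} are those of the approximate squares of Bedford and McMullen \cite{Bed,McM}. The finite type condition is modeled on that for self-similar sets with overlaps \cite{NW}. Compact transfer operators on holomorphic functions go back to Ruelle \cite{Ru}, and related operators govern the regularity of refinable functions \cite{CGV}. Theorem~\ref{thm:flc} uses the address map as Kenyon and Solomyak do \cite{KS}, following Thurston. The sheared rows in Theorem~\ref{intro:counter} are Kenyon's device \cite{Ken}.

\section{Preliminaries}

\subsection{Notation and basics}

We write $[\ell]=\{1,\dots,\ell\}$, $\ee(u)=e^{2\pi iu}$ and $\hat f(\xi)=\int f(x)\ee(-\langle x,\xi\rangle)\,dx$. The relation $f\lesssim g$ means $f\le Cg$ in the limit under consideration, and $f\asymp g$ means $f\lesssim g\lesssim f$. We write $f(r)\lessapprox r^a$ if $f(r)\lesssim r^{a'}$ as $r\to0$ for all $a'<a$. Constants may depend on the rule and the weights. A set is \emph{locally finite} if its bounded subsets are finite.

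\subsection{Diffraction of random vector measures}

We recall standard facts; see \cite{BH,RG}. Let $\bm\Phi$ be a stationary ergodic tuple of point processes, each uniformly discrete with a deterministic constant. Let $\iota$ be the column vector of intensities. The pair correlations $\gamma_{jk}$ are the translation bounded measures defined by
\begin{equation}\label{eq:pair}
\mathbb E\sum_{x\in\Phi_j,\ y\in\Phi_k}F(x,y)=\iint F(y+t,y)\,dy\,d\gamma_{jk}(t).
\end{equation}
Their Fourier transforms form a translation bounded, positive semidefinite matrix measure $\hat{\bm\gamma}$, and ergodicity gives $\hat{\bm\gamma}(\{0\})=\iota\iota^\top$. The \emph{diffraction matrix} is $\hat{\bm H}=\hat{\bm\gamma}-\iota\iota^\top\delta_0$, and $\hat\eta_w=w\hat{\bm H}w^*$.

Let $\omega_1,\dots,\omega_\ell$ be compactly supported complex measures, and let $u=(\hat\omega_j)_j$, viewed as a row vector. For bounded real $f$ of compact support,
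\begin{equation}\label{eq:var}
\Var\Big(\sum_j\Phi_j*\omega_j\Big)(f)=\int|\hat f|^2\,u\,d\hat{\bm H}\,u^* .
\end{equation}
The function $|\hat\one_{B_R}(\xi)|^2$ is at most $CR^{2d}(1+R|\xi|)^{-d-1}$, and it is comparable to $R^{2d}$ on $B_{1/(8R)}$. A dyadic decomposition therefore gives
\begin{equation}\label{eq:dyadic}
R^{2d}\hat\eta_w(B_{1/(8R)})\lesssim\Var\Phi_w(B_R)\lesssim
R^{d-1}+R^{2d}\sum_{1\le2^n\le R}2^{-(d+1)n}\hat\eta_w(B_{2^n/R}).
\end{equation}
This contains the criterion of \cite{BH} quoted in the introduction.

\section{Self-affine point processes and renormalisation relations}\label{sec:renorm}

\subsection{Self-affine point processes}

Let $\cS=(Q,\bm\Delta)$ be a rule, so that all eigenvalues of $Q$ have modulus greater than $1$. It is \emph{primitive} if $M$ is primitive. It is \emph{stone} if there are nonempty compact sets $\tau_1,\dots,\tau_\ell$, each the closure of its interior, such that
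\[
Q\tau_k=\bigcup_j\bigcup_{x\in\Delta_{jk}}(\tau_j+x)
\]
and the pieces have disjoint interiors. All rules below are primitive and stone.

The substitution acts on colored point sets by $\varrho(\bm\Lambda)_j=\bigcup_k(Q\Lambda_k+\Delta_{jk})$. Let $\bm o_k$ be a single point of color $k$ at the origin. A \emph{supertile of level $n$} is a translate of some $\varrho^n(\bm o_k)$. We use the following facts, which do not require finite local complexity.

\begin{theorem}[{\cite{LW}, \cite[Section 4]{LS}}]\label{thm:LS}
The prototiles have boundaries of measure zero. There is a tiling of $\R^d$ which is an increasing union of supertiles and is fixed by a power of $\varrho$. The closure $\Omega$ of its translation orbit is compact and uniquely ergodic.
\end{theorem}

The process $\bm\Phi$ associated to $\cS$ is the colored point set of a random element of $\Omega$. By primitivity every supertile occurs in the tiling above, so $\varrho\Omega\subset\Omega$. Since $\varrho\bm\Phi$ is stationary, it has the same law as $\bm\Phi$.

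Let $v=(v_j)$ be the row vector of volumes of the prototiles. Then $vM=qv$, $M\iota=q\iota$ and $v\iota=1$. The sets $Q^n\tau_1$ form a van Hove sequence, so unique ergodicity gives the vague limit
\begin{equation}\label{eq:supertile}
\gamma_{jk}=\lim_{n\to\infty}\frac1{q^nv_1}\sum_{x\in\varrho^n(\bm o_1)_j}\ \sum_{y\in\varrho^n(\bm o_1)_k}\delta_{x-y}.
\end{equation}

The next lemma contains the relations of \cite{BGM}. Define the normalized Fourier matrix by $A_{jk}(\xi)=q^{-1}\sum_{x\in\Delta_{jk}}\ee(-\langle x,\xi\rangle)$, and let $\hat\tau=(\hat\one_{\tau_j})_j$.

\begin{lemma}
We have
\begin{align}
\gamma_{jj'}&=q^{-1}\sum_{k,k'}\ \sum_{x\in\Delta_{jk},\ x'\in\Delta_{j'k'}}\delta_{x-x'}*Q_*\gamma_{kk'},\label{eq:ren}\\
\hat{\bm H}&=A\,\big((Q^{-\top})_*\hat{\bm H}\big)A^*,\label{eq:renF}\\
\hat\tau\hat{\bm H}\hat\tau^*&=0.\label{eq:null}
\end{align}
Relation \eqref{eq:renF} also holds with $\hat{\bm\gamma}$ in place of $\hat{\bm H}$.
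\end{lemma}

\begin{proof}
Insert $\varrho\bm\Phi$ in \eqref{eq:pair} and change variables in $y$ to get \eqref{eq:ren}. Its Fourier transform is \eqref{eq:renF} for $\hat{\bm\gamma}$. The atom at $0$ may be removed because $A(0)\iota=\iota$. Finally, $\sum_j\Phi_j*\one_{\tau_j}$ is Lebesgue measure, so \eqref{eq:null} follows from \eqref{eq:var}.
\end{proof}

\subsection{Rules of finite type}

Let $\cD_{jk}$ be the set of differences $x-y$, where $x$ and $y$ are points of colors $j$ and $k$ in a common supertile. Put $\cD=\bigcup\cD_{jk}$. The rule has \emph{finite local complexity} (FLC) if $\cD$ is locally finite. In general $\gamma_{jk}$ is supported on the closure of $\cD_{jk}$, and
\begin{equation}\label{eq:Dinv}
Q\cD_{kk'}+\Delta_{jk}-\Delta_{j'k'}\subset\cD_{jj'}.
\end{equation}

Write $\R^d=V_1\oplus\dots\oplus V_p$, where $V_i$ is the real invariant subspace belonging to the eigenvalues of modulus $\lambda_i$. Put $S_i=V_i\oplus\dots\oplus V_p$, and let $\pi_i$ be the projection onto $V_1\oplus\dots\oplus V_{i-1}$ along $S_i$. Thus $\pi_1=0$.

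\begin{definition}\label{def:ft}
The rule has \emph{finite type} if $\pi_i(\cD)$ is locally finite for $2\le i\le p$.
\end{definition}

A linear change of coordinates distorts balls by bounded factors, so it does not affect the estimates for $\hat\eta_w(B_r)$ that we are going to prove. We may therefore assume that the $V_i$ are mutually orthogonal and that $\kappa:=\|Q^{-1}\|<1$. If $Q$ is diagonalizable over $\C$, we also arrange that $\lambda_i^{-1}Q|_{V_i}$ is orthogonal. We denote the component of $\xi$ in $V_i$ by $\xi_i$.

\subsection{Renormalisation via transfer operators}

Assume that $\cS$ has finite type. Let $D$ be the diameter of $\bigcup\Delta_{jk}$. Fix $c$ so large that $c':=\kappa(c+2\pi D)<c$ and all prototiles lie in $B_{c/(4\pi)}$. On complexified spaces, $|\cdot|$ is the Hermitian norm and $\langle\cdot,\cdot\rangle$ is extended bilinearly.

\begin{definition}
For $i\in[p]$, let $\cB_i$ be the Banach space of families of functions
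\[
G_{jk}:\pi_i(\cD_{jk})\times(S_i\otimes\C)\to\C\qquad(j,k\in[\ell]),
\]
entire in the second variable, with norm $\|G\|=\sup|G_{jk}(t,\zeta)|e^{|t|-c|\zeta|}<\infty$. Put $\cB_{p+1}=\C$. With $q_i=|\det(Q|_{S_i})|$, define
\begin{multline}\label{eq:T}
(T_iG)_{kk'}(t,\zeta)=\frac1{qq_i}\sum_{j,j'}\ \sum_{x\in\Delta_{jk},\ x'\in\Delta_{j'k'}}
\ee(-\langle x-x',Q^{-\top}\zeta\rangle)\\
\times G_{jj'}\big(Qt+\pi_i(x-x'),\,Q^{-\top}\zeta\big).
\end{multline}
Put $R_0=\kappa D/(1-\kappa)$. Let $K_i$ be the finite matrix obtained from \eqref{eq:T} by setting $\zeta=0$, restricting to $|t|\le R_0$, and treating $G$ as zero for $|t|>R_0$.
\end{definition}

Formula \eqref{eq:T} makes sense by \eqref{eq:Dinv}. The matrix $qq_iK_i$ has nonnegative integer entries, and $K_1=q^{-2}(M\otimes M)^\top$.

\begin{lemma}\label{lem:compact}
The operator $T_i$ is compact on $\cB_i$. Its nonzero eigenvalues have the form $\sigma/(\chi_1\cdots\chi_n)$, where $n\ge0$, $\sigma$ is an eigenvalue of $K_i$, and $\chi_1,\dots,\chi_n$ are eigenvalues of $Q|_{S_i}$.
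\end{lemma}

\begin{proof}
Since $|Qt|\ge|t|/\kappa$ and $|Q^{-\top}\zeta|\le\kappa|\zeta|$, we have
\[
|T_iG(t,\zeta)|\le C\|G\|e^{-|t|/\kappa+c'|\zeta|}.
\]
After multiplication by $e^{|t|-c|\zeta|}$, this tends to zero as $|t|+|\zeta|\to\infty$, uniformly on the unit ball of $\cB_i$. A bounded region contains only finitely many values of $t$, so Montel's theorem gives compactness.

Let $T_iG=\theta G$ with $\theta\ne0$ and $G\ne0$. Every argument $t'=Qt+\pi_i(x-x')$ in \eqref{eq:T} satisfies $|t'|-R_0\ge(|t|-R_0)/\kappa$. Iterating, we get
\[
|\theta|^N|G(t,\zeta)|\le C^N\|G\|\exp\big(-\kappa^{-N}(|t|-R_0)+c|\zeta|\big).
\]
Hence $G(t,\cdot)=0$ for $|t|>R_0$. Let $G^{(n)}$ be the nonzero homogeneous part of $G$ of lowest degree $n$ in $\zeta$. Then $K_iG^{(n)}(\cdot,Q^{-\top}\zeta)=\theta G^{(n)}(\cdot,\zeta)$. Thus $\theta$ is an eigenvalue of the tensor product of $K_i$ with the $n$-th symmetric power of $Q^{-1}|_{S_i}$.
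\end{proof}

Call $\varphi$ a \emph{Gaussian} on $S_i$ if $-\log\varphi$ is a positive definite quadratic form. For such $\varphi$ and $G\in\cB_i$ put
\[
[G,\varphi]_i=\sum_{j,k}\int_{\R^d}\Big(\int_{S_i}G_{jk}(\pi_iy,\zeta)\,\ee(-\langle y,\zeta\rangle)\,\varphi(\zeta)\,d\zeta\Big)d\gamma_{jk}(y).
\]
The set $\pi_i(\cD_{jk})$ is closed, so it contains $\pi_iy$ for every $y$ in the support of $\gamma_{jk}$. Shift the inner contour by the imaginary vector $-\sqrt{-1}\,\sigma/(2\pi)$, where $\sigma$ is a unit vector in the direction of $y-\pi_iy$. This bounds the inner integral by $C_\varphi\|G\|e^{-|\pi_iy|-|y-\pi_iy|}$. As $\gamma_{jk}$ is translation bounded, $[\cdot,\varphi]_i$ is a bounded functional on $\cB_i$.

For $i<p$ define $J_i:\cB_i\to\cB_{i+1}$ by
\[
(J_iG)_{jk}(t,\zeta)=\int_{V_i}G_{jk}(\pi_it,\xi+\zeta)\,\ee(-\langle t,\xi\rangle)\,e^{-|\xi|^2}d\xi .
\]
The same contour shift, now in $V_i$, shows that $J_i$ is bounded. We also put $J_pG=[G,e^{-|\cdot|^2}]_p$. Finally, let $u=w-(w\iota)\hat\tau$ and
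\[
G^w_{jk}(0,\zeta)=u_j(\zeta)\,\overline{u_k(\bar\zeta)}.
\]
By the choice of $c$, we have $G^w\in\cB_1$.

\begin{theorem}\label{thm:product}
For $\bm n=(n_1,\dots,n_p)\in\N_0^p$, put $N_i=n_1+\dots+n_i$ and
\begin{equation}\label{eq:Y}
Y(\bm n)=\int\exp\Big(-\sum_{i=1}^p|(Q^\top)^{N_i}\xi_i|^2\Big)d\hat\eta_w(\xi).
\end{equation}
Then $Y(\bm n)=J_pT_p^{n_p}\cdots J_1T_1^{n_1}G^w$. Moreover, $Y$ is nonnegative and nonincreasing in each $n_i$.
\end{theorem}

\begin{proof}
We have $u(0)\iota=0$. Together with \eqref{eq:null} and the Cauchy--Schwarz inequality, this gives $u\hat{\bm\gamma}u^*=u\hat{\bm H}u^*=\hat\eta_w$. Hence $\hat\eta_w(\varphi)=[G^w,\varphi]_1$ for every Gaussian $\varphi$ on $\R^d$.

Inserting \eqref{eq:ren} in the pairing and substituting $\zeta\mapsto Q^{-\top}\zeta$ gives
\[
[G,\varphi\circ Q^\top]_i=[T_iG,\varphi]_i .
\]
If $i<p$ and $\varphi$ is a Gaussian on $S_{i+1}$, then Fubini's theorem in the inner integral gives
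\[
[G,e^{-|\xi_i|^2}\otimes\varphi]_i=[J_iG,\varphi]_{i+1}.
\]
Start with the Gaussian in \eqref{eq:Y}. After $n_1$ applications of the first identity its factor on $V_1$ is $e^{-|\xi_1|^2}$, and the second identity removes this factor. Repeating the procedure for $V_2,\dots,V_p$ proves the formula. Monotonicity holds because $|Q^\top\xi|\ge|\xi|$.
\end{proof}

\section{Products of compact operators}\label{sec:operators}

In this section $\cB_1,\dots,\cB_p$ are arbitrary complex Banach spaces and $\cB_{p+1}=\C$. Let $T_i$ be compact on $\cB_i$, let $J_i:\cB_i\to\cB_{i+1}$ be bounded, let $G\in\cB_1$, and put
\[
Y(\bm n)=J_pT_p^{n_p}\cdots J_1T_1^{n_1}G .
\]
Let $\theta=(\theta_1,\dots,\theta_p)$, where $\theta_i$ is a nonzero eigenvalue of $T_i$ with Riesz projection $\Pi_{i,\theta_i}$. These projections have finite rank, so there is a unique polynomial $P_\theta$ with
\[
J_pT_p^{n_p}\Pi_{p,\theta_p}\cdots J_1T_1^{n_1}\Pi_{1,\theta_1}G=\theta^{\bm n}P_\theta(\bm n),
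\qquad\theta^{\bm n}=\prod_i\theta_i^{n_i}.
\]

\begin{definition}\label{def:active}
The tuple $\theta$ is \emph{active} if $P_\theta\ne0$. Given $\bm h\in(0,\infty)^p$, put
\[
\alpha(\theta)=\sum_ih_i\log\frac1{|\theta_i|},\qquad
\alpha=\inf\{\alpha(\theta):\theta\text{ active}\},
\]
with $\inf\emptyset=\infty$.
\end{definition}

Several active tuples may have the same value $\alpha(\theta)$, and their polynomials may vanish on the ray through $\bm h$. The next theorem shows that this does no harm when $Y$ is monotone.

\begin{theorem}\label{thm:operators}
Assume that $Y$ is nonnegative and nonincreasing in each variable. Let $t\to\infty$ and $\bm n=t\bm h+O(1)$. If there is no active tuple, then $Y(\bm n)\lesssim e^{-at}$ for every $a$. Otherwise the infimum $\alpha$ is attained, and there is $m\in\N_0$ such that
\[
Y(\bm n)\asymp e^{-\alpha t}t^m .
\]
\end{theorem}

\begin{proof}
Let $\Lambda\ge1$ exceed the spectral radii of all $T_i$. Given $a$, choose $\varepsilon\in(0,1)$, not the modulus of an eigenvalue, such that $\varepsilon^{\min h_i}\Lambda^{\sum h_i}\le e^{-a}$. Riesz theory gives
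\[
T_i^n=\sum_{|\theta_i|>\varepsilon}T_i^n\Pi_{i,\theta_i}+O(\varepsilon^n)
\]
in operator norm, where the sum is finite and is $O(\Lambda^n)$. Multiplying out yields
\begin{equation}\label{eq:expansion}
Y(\bm n)=\sum_{\theta:\ \min_i|\theta_i|>\varepsilon}\theta^{\bm n}P_\theta(\bm n)+O(e^{-at}).
\end{equation}
This proves the first claim. Every tuple omitted from the sum has $\alpha(\theta)\ge a$. So if active tuples exist, the infimum is attained on a finite set $\Theta$ of them. Taking $a>\alpha$ in \eqref{eq:expansion}, we obtain for each fixed $\bm y\in\N_0^p$
\begin{equation}\label{eq:shift}
Y(\bm n+\bm y)=\sum_{\theta\in\Theta}\sum_\nu
\frac{\theta^{\bm n}\,\partial^\nu P_\theta(\bm n)}{\nu!}\;\theta^{\bm y}\bm y^\nu+o(e^{-\alpha t}),
\end{equation}
where $\nu$ runs over finitely many multi-indices.

Put $P(\bm z)=\max_{\theta\in\Theta,\,\nu}|\partial^\nu P_\theta(\bm z)|$. Taylor's formula gives $P(\bm n)\asymp P(t\bm h)$. The latter is the largest modulus of finitely many polynomials in $t$, one of which is a nonzero constant. Hence $P(\bm n)\asymp t^m$ for some $m\in\N_0$. Also $|\theta^{\bm n}|\asymp e^{-\alpha t}$ for $\theta\in\Theta$. So the largest coefficient in \eqref{eq:shift} has modulus comparable to $e^{-\alpha t}t^m$.

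The functions $\bm y\mapsto\theta^{\bm y}\bm y^\nu$ are linearly independent on $\N_0^p$, by the one-variable case and tensor products. Those in \eqref{eq:shift} are therefore independent on some finite set $E\subset\N_0^p$ containing $0$. The maximum modulus on $E$ of a linear combination of them is comparable to its largest coefficient. Consequently
\[
\max_{\bm y\in E}|Y(\bm n+\bm y)|\asymp e^{-\alpha t}t^m .
\]
By nonnegativity and monotonicity, the left side equals $Y(\bm n)$.
\end{proof}

\section{Main argument}

\subsection{Statement}

For a rule of finite type and $w\in\C^\ell$, let $\alpha(w)$ be the number in Definition~\ref{def:active} for the operators of Theorem~\ref{thm:product}, the vector $G^w$, and the weights \eqref{eq:h}.

\begin{theorem}\label{thm:main}
Let $\cS$ be a primitive stone rule of finite type and let $\alpha=\alpha(w)$. Then $\alpha>0$, and the following hold as $r\to0$.
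\begin{enumerate}
\item If $\alpha=\infty$, then $\hat\eta_w(B_r)\lesssim r^a$ for every $a$.
\item If $\alpha<\infty$ and $Q$ is diagonalizable over $\C$, then $\hat\eta_w(B_r)\asymp r^\alpha|\log r|^m$ for some $m\in\N_0$.
\item If $\alpha<\infty$ and $Q$ is arbitrary, then $\hat\eta_w(B_r)=r^\alpha|\log r|^{O(1)}$.
\end{enumerate}
\end{theorem}

Inserting this in \eqref{eq:dyadic} gives the following.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, assume that $Q$ is diagonalizable over $\C$. Then $\Phi_w$ is hyperuniform if and only if $\alpha>d$. We have $\Var\Phi_w(B_R)\asymp R^{2d-\alpha}(\log R)^m$ if $\alpha<d+1$, and $\Var\Phi_w(B_R)\lesssim R^{d-1}$ if $\alpha>d+1$. For arbitrary $Q$, the hyperuniformity criterion holds whenever $\alpha\ne d$.
\end{corollary}

Together with Lemma~\ref{lem:compact}, these statements contain Theorem~\ref{intro:main}. The next result needs no assumption of finite type.

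\begin{theorem}\label{thm:matrix}
Let $\cS$ be any primitive stone rule on $\R^d$.
\begin{enumerate}
\item We have $\hat\eta_w(B_r)\lessapprox r^{2\beta}$, where
\[
\beta=\min\Big(\frac{\log(q/\mu_w)}{\log\lambda_1},\ 1+\frac{\log(q/\mu_*)}{\log\lambda_1}\Big).
\]
\item If $d\ge2$, the prototiles are finite unions of polytopes, and $\mu_w>q/\lambda_p$, then $\Phi_w$ is not hyperuniform.
\end{enumerate}
\end{theorem}

For $Q=\lambda I$, part (i) is \eqref{eq:RG}. In the plane we have $q=\lambda_{\min}\lambda_{\max}$ and $\mu_*<q$, so Theorem~\ref{intro:plane} follows.

\subsection{Proof of Theorem~\ref{thm:main}}

Put $t=\log(1/r)$ and choose $\bm n$ so that $N_i=\lfloor t/\log\lambda_i\rfloor$. Then $\bm n\in\N_0^p$ and $\bm n=t\bm h+O(1)$. By the Jordan normal form,
\[
\frac{|\xi|^2}{L^2r^2}\le\sum_i|(Q^\top)^{N_i}\xi_i|^2\le\frac{L^2|\xi|^2}{r^2},
\]
where $L=C$ in the diagonalizable case and $L=Ct^d$ in general. For $W(r)=\int e^{-|\xi|^2/r^2}d\hat\eta_w(\xi)$ this means
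\[
W(r/L)\le Y(\bm n)\le W(Lr).
\]
Theorems~\ref{thm:product} and~\ref{thm:operators} now give (i)--(iii) with $W(r)$ in place of $\hat\eta_w(B_r)$. Since $\hat\eta_w(\{0\})=0$, we have $Y(\bm n)\to0$, and so $\alpha>0$.

The upper bounds follow from $\hat\eta_w(B_r)\le eW(r)$. For the lower bounds, split the integral at $|\xi|=Kr$:
\[
W(r)\le\hat\eta_w(B_{Kr})+e^{-3K^2/4}W(2r).
\]
Take $K$ to be a large constant in case (ii), and $K=t$ in case (iii). For small $r$ the last term is at most $W(r)/2$. Hence $\hat\eta_w(B_{Kr})\ge W(r)/2$, which finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:matrix}}

Write $w'=w-(w\iota)v$. Then $|w'M^n|^{1/n}\to\mu_w$.

\begin{lemma}\label{lem:gronwall}
Choose a norm on $\R^d$ and $\lambda>1$ with $\|Q^\top\|\le\lambda$. Let $U_n$ be the ball of radius $\lambda^{-n}$ in this norm. Let $\theta,\theta_*>0$ be such that $|w'A(0)^n|\lesssim\theta^n$, and $|xA(0)^n|\lesssim\theta_*^n$ for all row vectors $x$ with $x\iota=0$. Then
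\[
\hat\eta_w(U_n)^{1/2}\lesssim\theta_*^n
\qquad\text{and}\qquad
\hat\eta_w(U_n)^{1/2}\lesssim n\max(\theta,\theta_*/\lambda)^n .
\]
\end{lemma}

\begin{proof}
On row vector functions consider the seminorms $\|u\|_n=(\int_{U_n}u\,d\hat{\bm H}\,u^*)^{1/2}$. Let $z_n$ be the largest value of $\|\cdot\|_n$ on the standard basis vectors, so that $\|u\|_n\le Cz_n\sup_{U_n}|u|$. By \eqref{eq:null},
\[
\|v\|_n=\|v-\hat\tau\|_n\le C\lambda^{-n}z_n .
\]
For constant $x$, relation \eqref{eq:renF} and the inclusion $Q^\top U_n\subset U_{n-1}$ give
\[
\|x\|_n\le\|xA(Q^{-\top}\cdot)\|_{n-1}\le\|xA(0)\|_{n-1}+C|x|\lambda^{-(n-1)}z_{n-1}.
\]
Iterate this starting from $x=w'$, and add the estimate for $v$. The result is
\begin{equation}\label{eq:gronwall}
\|w\|_n\le C\theta^n+C\sum_{j=0}^n\theta^{n-j}\lambda^{-j}z_j .
\end{equation}
The same inequality holds for each basis vector, with $\theta_*$ in place of $\theta$. So $y_n=\theta_*^{-n}z_n$ satisfies $y_n\le C+C\sum_{j\le n}\lambda^{-j}y_j$. Choose $j_0$ with $C\sum_{j>j_0}\lambda^{-j}\le\frac12$. Then $\max_{j\le n}y_j\le C'+\frac12\max_{j\le n}y_j$, so $(y_n)$ is bounded. This gives the first estimate, and substituting it in \eqref{eq:gronwall} gives the second.
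\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The lemma applies to all $\lambda>\lambda_1$, $\theta>\mu_w/q$ and $\theta_*>\mu_*/q$. This proves (i).

For (ii), put $\omega_j=w_j\delta_0-(w\iota)\one_{\tau_j}$, so that $\Psi=\sum_j\Phi_j*\omega_j$ is $\Phi_w$ minus its mean. For a supertile $\mathsf T$, let $\Psi_{\mathsf T}$ be the contribution of its points to $\Psi$. If $\mathsf T$ has level $n$ and color $k$, then $\Psi_{\mathsf T}$ has total mass $(w'M^n)_k$. By the Jordan normal form,
\[
D_n:=\max_k|(w'M^n)_k|\asymp(n+1)^{m_0}\mu_w^n
\]
for some $m_0\ge0$. We claim that, for $\mathsf T$ of level $n$ and bounded Lipschitz $f$,
\begin{equation}\label{eq:lip}
|\Psi_{\mathsf T}(f\circ Q^{-n})|\le C_f\sum_{i=0}^nq^{n-i}\|Q^{i-n}\|D_i\le C_f'D_n ,
\end{equation}
where the constants depend on $f$ only through bounds for $\|f\|_\infty$ and its Lipschitz constant. To see this, replace $f\circ Q^{-n}$ on each tile by its value at the marked point. This costs $O(q^n\|Q^{-n}\|)$. Then, for $i=0,\dots,n-1$, replace the value on each supertile of level $i$ by the value at the origin of its parent. There are $O(q^{n-i})$ such supertiles, and each value changes by $O(\|Q^{i-n}\|)$. What remains is $O(D_n)$. The second inequality holds because $\mu_w>q/\lambda_p$.

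Fix a smooth probability density $\psi$ supported in $B_1$ and a large integer $L$, and put $f_k=\one_{Q^L\tau_k}*\psi$. These functions are bounded and Lipschitz uniformly in $L$. For $n\ge L$, realize $\bm\Phi$ as $\varrho^n\bm\Phi'$, where $\bm\Phi'$ has the same law. With positive probability, independent of $n$, the process $\Phi_k'$ has a point in $Q^{-L}B_1$. Let $\mathsf T_0$ be the supertile of level $n$ generated by this point.

The supertiles $\mathsf T$ of level $n-L$ correspond to the tiles of $\varrho^L\bm\Phi'$. If such a tile is farther than a fixed constant from $\partial(Q^L\tau_k)$, then $f_k\circ Q^{L-n}$ is constant on the support of $\Psi_{\mathsf T}$. Its value is $1$ if $\mathsf T\subset\mathsf T_0$ and $0$ otherwise. Since $\tau_k$ is polyhedral, a volume count shows that there are $O(q^L\|Q^{-L}\|)$ other tiles. By \eqref{eq:lip},
\[
|\Psi(f_k\circ Q^{L-n})-(w'M^n)_k|\le Cq^L\|Q^{-L}\|D_{n-L}\le C'(q/\mu_w)^L\|Q^{-L}\|D_n .
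\]
Fix $L$ so that this is at most $D_n/2$. We obtain $\sum_k\Var\Phi_w(f_k\circ Q^{L-n})\gtrsim\mu_w^{2n}$.

If $\Phi_w$ were hyperuniform, we would have $\hat\eta_w(B_r)\lesssim r^2$. As $\hat f_k$ decays rapidly, \eqref{eq:var} would give
\[
\mu_w^{2n}\lesssim q^{2n}\int\big(1+|\xi|/\|Q^{-n}\|\big)^{-d-1}d\hat\eta_w(\xi)\lesssim q^{2n}\|Q^{-n}\|^2 .
\]
This contradicts $\mu_w>q/\lambda_p$.
\end{proof}

\section{Construction of rules of finite type}

A projection of a locally finite set may well be dense. For substitution tilings, a condition on the eigenvalues alone prevents this.

\begin{theorem}\label{thm:flc}
Let $\cS$ be a primitive stone rule with FLC. Assume that, for $2\le i\le p$, every eigenvalue of $Q$ of modulus greater than $\lambda_i$ is an algebraic integer with no conjugate of modulus in $[1,\lambda_i]$. Then $\cS$ has finite type.
\end{theorem}

Algebraic integrality is in fact automatic under FLC; see \cite{KS}. The hypothesis holds if the eigenvalues of non-minimal modulus are Pisot numbers, so Theorem~\ref{intro:pisot} follows from Corollary~\ref{cor:main}.

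\begin{proof}
Fix $i$ and write $\pi=\pi_i$. Let $\Sigma$ be the group generated by the vectors $Q^nx$ with $n\ge0$ and $x\in\bigcup\Delta_{jk}$. Every element of $\cD$ is a finite sum $\sum_nQ^n(x_n-x_n')$ with $x_n,x_n'\in\bigcup\Delta_{jk}$, so $\cD\subset\Sigma$.

On the image of $\pi$, the map $Q$ is annihilated by a monic integer polynomial with no roots of modulus in $[1,\lambda_i]$. Hence $\pi\Sigma$ is free abelian of finite rank, and we regard it as a lattice in $H=\pi\Sigma\otimes_\Z\R$. The map $Q$ induces a linear map $\tilde Q$ on $H$, and $H=H^-\oplus H^+$, where the eigenvalues on $H^-$ have modulus less than $1$ and those on $H^+$ have modulus greater than $\lambda_i$. Let $a=a^-+a^+:\Sigma\to H$ be the homomorphism $t\mapsto\pi t\otimes1$. It satisfies $aQ=\tilde Qa$.

It suffices to show that $a$ is bounded on $\{t\in\cD:|\pi t|\le R\}$ for each $R$. The component $a^-$ is bounded on all of $\cD$, since $\sum_n\|\tilde Q^n|_{H^-}\|<\infty$. We turn to $a^+$.

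There is $C_0$ such that each element of $\Omega$ has a point in every ball of radius $C_0$. All differences of its points lie in $\cD$, because $\cD$ is closed. Two of its points with difference $t$ can be joined by a chain of $O(1+|t|)$ points with steps in the finite set $\cD\cap B_{2C_0+1}$. Therefore
\begin{equation}\label{eq:address}
|a(t)|\le C(1+|t|)\qquad(t\in\cD).
\end{equation}

Let $t\in\cD$ with $|\pi t|\le R$. Write $t=y-y'$ for points $y,y'$ of some $\bm\Lambda\in\Omega$, and put $s=t-\pi t\in S_i$. For $z\in\R^d$ let $y_n(z)$ be a point of $\varrho^n\bm\Lambda$ nearest to $Q^nz$, and put
\[
t_n=y_n(y'+s)-y_n(y')\in\cD .
\]
Then $|t_n|\le|Q^ns|+2C_0$.

For some $x\in\bigcup\Delta_{jk}$, the point $Qy_n(z)+x$ belongs to $\varrho^{n+1}\bm\Lambda$, and its distance from $y_{n+1}(z)$ is uniformly bounded. By FLC, $y_{n+1}(z)-Qy_n(z)$ lies in a fixed finite subset of $\Sigma$. Thus $a^+(t_{n+1})=\tilde Qa^+(t_n)+O(1)$. Summing a geometric series on $H^+$ gives
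\[
a^+(t_0)=\tilde Q^{-n}a^+(t_n)+O(1),
\]
uniformly in $n$ and $t$. The spectral radius of $Q|_{S_i}$ is $\lambda_i$, so \eqref{eq:address} shows that the first term tends to $0$ as $n\to\infty$. Hence $a^+(t_0)=O(1)$. Finally, $t-t_0=y-y_0(y'+s)$ lies in the finite set $\cD\cap B_{R+C_0}$. So $a^+(t)$ is bounded in terms of $R$.
\end{proof}

\section{Examples}

\subsection{Lattice rules}

Let $Q=\operatorname{diag}(a_1,\dots,a_d)$ with integers $a_l\ge2$, and let all $\Delta_{jk}$ lie in $\Z^d$. This includes all rectangular block substitutions. Such rules have finite type, and we can replace the operators $T_i$ by rational matrices.

On finitely supported families $G=(G_{jk})$ of functions on $\Z^d$, put
\[
(\mathcal RG)_{kk'}(t)=q^{-1}\sum_{j,j'}\ \sum_{x\in\Delta_{jk},\ x'\in\Delta_{j'k'}}G_{jj'}(Qt+x-x').
\]
Fix an integer $L>d/2$. Define finitely supported rational-valued functions $\phi_i$ on $\Z^d$ and operators $\mathcal R_i$ by
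\[
\hat\phi_i(\xi)=\prod_{l:\ a_l\le\lambda_i}\Big(\frac{\sin\pi a_l\xi_l}{a_l\sin\pi\xi_l}\Big)^{2L},
\qquad\mathcal R_iG=\mathcal R(G*\phi_i).
\]
From now on $\xi_l$ denotes the $l$-th coordinate of $\xi$. These operators preserve the families supported in $[-D-2L,D+2L]^d$, and we view them as matrices on that space. Let $\Pi$ be the spectral projection of $\mathcal R$ for the eigenvalue $1$, let $G^0_{jk}=w_j\bar w_k\delta_0$, and put
\[
\Upsilon(\bm n)=(\Pi\,\mathcal R_p^{n_p}\cdots\mathcal R_1^{n_1}G^0)_{11}(0).
\]

\begin{theorem}\label{thm:lattice}
Let $\alpha_L$ be the infimum of $\alpha(\theta)$ over the finitely many active tuples $\theta\ne(1,\dots,1)$ of $\Upsilon$. Then $\min(\alpha(w),2L)\le\alpha_L\le\alpha(w)$. In particular, $\Phi_w$ is hyperuniform if and only if $\alpha_L>d$.
\end{theorem}

\begin{proof}
Write $\gamma(G)=\sum\gamma_{jk}(G_{jk})$. Then $\gamma(\mathcal RG)=\gamma(G)$ by \eqref{eq:ren}. By \eqref{eq:supertile}, $(\mathcal R^nG)_{11}(0)$ converges to $v_1\gamma(G)$. On our finite-dimensional space this forces $v_1\gamma(G)=(\Pi G)_{11}(0)$.

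We also have $\mathcal R(G*Q_*\phi)=(\mathcal RG)*\phi$ for finitely supported $\phi$. Applying this repeatedly and telescoping the sines gives
\[
\frac{\Upsilon(\bm n)}{v_1}-|w\iota|^2=\int_{[-\frac12,\frac12)^d}\prod_{l=1}^d\Big(\frac{\sin\pi b_l\xi_l}{b_l\sin\pi\xi_l}\Big)^{2L}d\hat\eta_w(\xi),
\]
where $b_l=a_l^{N_i}$ if $a_l=\lambda_i$. The right side is nonnegative and nonincreasing in each $n_i$. Theorem~\ref{thm:operators} applies to it, after adding one dimension to account for the constant. It tends to zero along $\bm n=t\bm h+O(1)$, so $(1,\dots,1)$ is not active for it, and its exponent is $\alpha_L$.

For $t=\log(1/r)$ we have $b_l\asymp1/r$. The integrand is then bounded below on a ball of radius comparable to $r$, and bounded above by $C(1+|\xi|/r)^{-2L}$. Comparison with Theorem~\ref{thm:main} gives both inequalities.
\end{proof}

\subsection{Planar block substitutions with two colors}

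Let $a>b\ge2$ be integers with $b$ even, and choose signs $\epsilon(x,y)=\pm1$, not all equal, for $0\le x<a$ and $0\le y<b$. Replace a unit square of color $\pm$ by the $a\times b$ block with colors $\pm\epsilon(x,y)$. Assume that the column means $c_x=b^{-1}\sum_y\epsilon(x,y)$ are nonnegative and not all zero. Put
\[
\vartheta=\frac1a\sum_xc_x,\qquad\rho=\frac1a\sum_xc_x^2 .
\]

\begin{theorem}\label{thm:block}
The diffraction of the process of points of color $+$ satisfies
\[
\hat\eta(B_r)\asymp r^\alpha,\qquad
\alpha=\frac{2\log(1/\vartheta)}{\log a}+\Big(\frac1{\log b}-\frac1{\log a}\Big)\log\frac1\rho .
\]
\end{theorem}

\begin{proof}
Let $\nu$ be the diffraction for the weights $(1,-1)$. It is nonzero and $\Z^2$-periodic, and $\hat\eta=\nu/4$ near the origin by \eqref{eq:null}. With $P(\xi)=(ab)^{-1}\sum\epsilon(x,y)\ee(-x\xi_1-y\xi_2)$, relation \eqref{eq:renF} reads
\[
\nu(E)=\int_{QE}|P(Q^{-1}\zeta)|^2d\nu(\zeta).
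\]
Put $\bar\nu(I)=\nu([-\frac12,\frac12)\times I)$. Periodicity and Parseval's identity on $\Z/a\Z$ give
\[
\bar\nu(I)=\int_{bI}g(\zeta/b)\,d\bar\nu(\zeta),\qquad
g(\xi)=\frac1a\sum_x\Big|\frac1b\sum_y\epsilon(x,y)\ee(y\xi)\Big|^2\le1 .
\]

We claim that $0$ lies in the support of $\bar\nu$. Otherwise, iteration shows that $\bar\nu$ is carried by the countable set of zeros of the functions $g(b^{-j}\cdot)$, $j\ge1$. At an atom $\zeta$ of largest mass, $\bar\nu(\{\zeta\})=g(\zeta)\bar\nu(\{b\zeta\})$ forces $g(\zeta)=1$. Then $\ee(\zeta)=\pm1$, so $b\zeta$ is an integer. Thus $0$ is an atom, a contradiction.

Since $g(0)=\rho>0$, it follows that $\bar\nu(b^{-n}I)\asymp\rho^n$ for every sufficiently small interval $I$ centered at $0$. Next, $P(\xi_1,0)\ne0$ for $|\xi_1|\le1/(2a)$, because its nonzero terms lie in an open half-plane. Shrinking $I$, we get $\prod_{j=1}^{n}|P(Q^{-j}\zeta)|^2\asymp\vartheta^{2n}$ uniformly on $[-\frac12,\frac12]\times I$. Therefore
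\[
\nu\big(a^{-n_1}[-\tfrac12,\tfrac12)\times b^{-n_1-n_2}I\big)\asymp\vartheta^{2n_1}\rho^{n_2}.
\]
Choose $n_1,n_2$ so that both sides of this rectangle are comparable to $r$.
\end{proof}

\begin{example}\label{ex:same}
Take $a=16$ and $b=4$. If three columns have mean $1$ and the others mean $0$, then $\alpha=\log_{16}(4096/27)<2$. If six columns have mean $\frac12$ and the others mean $0$, then $\alpha=\log_{16}(8192/27)>2$. Both rules have substitution matrix $\begin{psmallmatrix}38&26\\26&38\end{psmallmatrix}$, but the points of color $+$ are hyperuniform only for the second.
\end{example}

\begin{remark}\label{rem:sharp}
The thresholds in Theorem~\ref{intro:plane} are sharp. Take the product of a one-dimensional rule with the rule that cuts an interval into $a$ equal parts, and let $w=(1,0)$. The substitution matrix is multiplied by $a$, while $\hat\eta_w(B_r)$ is unchanged for $r<1$.

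The period doubling rule has factor $2$, second eigenvalue $-1$, and atoms of mass comparable to $4^{-n}$ at $2^{-n}$ \cite[Section 9.4.4]{BG13}. A high power of it gives a product with $\mu_w=a=\lambda_{\min}$ which is not hyperuniform.

A rule with matrix $\begin{psmallmatrix}n&n\\1&0\end{psmallmatrix}$ has factor $\lambda\in(n,n+1)$ and second eigenvalue $-n/\lambda$. By Theorem~\ref{thm:matrix}(i) it satisfies $\hat\eta_w(B_r)=o(r^2)$. For $a>n$ the product is hyperuniform, and $\mu_w/\lambda_{\max}=n/\lambda$ is arbitrarily close to $1$.
\end{remark}

\subsection{Non-existence of the exponent}

We now prove Theorem~\ref{intro:counter}. All weights are constant.

\subsubsection{The rows}

Start from the rule on $\R$ with expansion $16$, prototiles $[0,1]$ and $[0,2]$, and
\[
\bm\Delta^{\mathrm{row}}=\begin{pmatrix}\{2,\dots,15\}&\{0,\dots,31\}\\\{0\}&\emptyset\end{pmatrix}.
\]
Its substitution matrix has eigenvalues $16$ and $-2$, and $\iota=\frac1{18}(16,1)^\top$. Let $\gamma^{\mathrm{row}}=\sum_{j,k}\gamma_{jk}$, and let $\hat\eta^{\mathrm{row}}$ be the centered diffraction.

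Call an integer $l$ \emph{good} if $\prod_{j\ge1}\cos(\pi l16^{-j})\ne0$. Equivalently, $l=0$ or the $2$-adic valuation of $l$ is not congruent to $3$ modulo $4$.

\begin{lemma}\label{lem:row}
We have $\hat\eta^{\mathrm{row}}([-r,r])\lesssim r^{3/2}$. For each good $l>0$, we have $\hat\eta^{\mathrm{row}}(\{l16^{-n}\})\asymp64^{-n}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:gronwall} with $\lambda=16$ and $\theta_*=1/8$.

The pair correlations are supported on $\Z$, so $\hat{\bm\gamma}$ is periodic. For $\xi\in\Z[\frac12]$, define $c(\xi)=\iota$ if $\xi\in\Z$, and $c(\xi)=A(\xi)c(16\xi)$ otherwise. By \eqref{eq:renF}, $\hat{\bm\gamma}(\{\xi\})=c(\xi)c(\xi)^*$. For $\xi\notin\Z$, relation \eqref{eq:null} and the second row of $A$ give
\[
c_1(\xi)=-(1+\ee(-\xi))c_2(\xi),\qquad c_2(\xi)=\tfrac1{16}c_1(16\xi).
\]
In particular $\hat\eta^{\mathrm{row}}(\{\xi\})=|c_1(\xi)+c_2(\xi)|^2=|c_2(\xi)|^2$. We may assume $16\nmid l$. Then $c_2(l/16)=1/18$, and
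\[
|c_2(l16^{-n})|=\frac{8^{1-n}}{18}\prod_{j=1}^{n-1}|\cos(\pi l16^{-j})|\asymp8^{-n}.\qedhere
\]
\end{proof}

\subsubsection{The sheared rule}

Let $\cS_s$ have expansion $Q=\operatorname{diag}(16,2)$ and displacements
\[
\Delta_{jk}=(\Delta^{\mathrm{row}}_{jk}\times\{0\})+\{(0,0),(s,1)\}.
\]
Its substitution matrix $\begin{psmallmatrix}28&64\\2&0\end{psmallmatrix}$ is primitive. The compact sets
\[
\tau_j=([0,j]\times\{0\})+\Big\{\sum_{n\ge1}\epsilon_n(s16^{-n},2^{-n}):\epsilon_n\in\{0,1\}\Big\},\qquad j=1,2,
\]
satisfy the subdivision equations. At a non-dyadic height, the section of $\tau_j$ is an interval of length $j$, whose position is continuous at that height. Hence $\tau_j$ is the closure of its interior and has area $j$. Comparing areas shows that the pieces of $Q\tau_k$ have disjoint interiors, so $\cS_s$ is stone.

For an integer $y=\sum y_i2^i\ge0$ in binary notation, put $g(y)=\sum y_i16^i$. A supertile of level $n$ consists of $2^n$ copies of a one-dimensional supertile, translated by $(sg(y),y)$ for $0\le y<2^n$. For each $k\in\Z$, the measures
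\[
2^{-n}\sum_{0\le y,\ y+k<2^n}\delta_{g(y+k)-g(y)},
\]
where both $y$ and $y+k$ range over $[0,2^n)$, increase with $n$ to a probability measure $p_k$ on $\Z$. If $j$ is the highest binary digit in which $y$ and $y+k$ differ, then $|k|<2^{j+1}$ and $|g(y+k)-g(y)|\ge\frac{14}{15}16^j$. Therefore
\begin{equation}\label{eq:spread}
p_k(u)\ne0\quad\Longrightarrow\quad|u|\ge k^4/20 .
\end{equation}
By \eqref{eq:supertile}, the pair correlation of $\Phi^s$ is
\begin{equation}\label{eq:gammas}
\gamma^s=\sum_{k,u\in\Z}p_k(u)\,(\delta_{su}*\gamma^{\mathrm{row}})\otimes\delta_k .
\end{equation}

For $z\in\R$, let $\nu_z$ be the vague limit of the measures
\[
2^{-n}\Big|\sum_{0\le y<2^n}\ee(zg(y)+\xi y)\Big|^2d\xi=\prod_{j=0}^{n-1}2\cos^2\pi(16^jz+2^j\xi)\,d\xi .
\]
The limit exists because the Fourier coefficients converge. It is positive and periodic, has mass $1$ per period, and has Fourier series $\sum_k\hat p_k(z)\ee(-k\xi)$. Testing \eqref{eq:gammas} on product functions gives
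\[
d\hat\gamma^s(x,\xi)=d\nu_{sx}(\xi)\,d\hat\gamma^{\mathrm{row}}(x).
\]
Since $\nu_0$ is the Dirac comb of $\Z$, the intensity of $\Phi^s$ does not depend on $s$, and for $r<\frac12$
\begin{equation}\label{eq:square}
\hat\eta^s([-r,r]^2)=\int_{0<|x|\le r}\nu_{sx}([-r,r])\,d\hat\eta^{\mathrm{row}}(x)\lesssim r^{3/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{intro:counter}]
(i) Write $s=l'/l$ with $l>0$. After multiplying both integers by $1$, $2$ or $4$, we may assume that both are good. Let $x=l16^{-n}$. In the product defining $\nu_{sx}$, the factors with $j\ge n$ equal $2\cos^2(\pi2^j\xi)$. Their product converges to $2^{-n}$ times the Dirac comb of $2^{-n}\Z$. Hence
\[
\nu_{sx}(\{0\})=\prod_{j=1}^n\cos^2(\pi l'16^{-j})\gtrsim1 .
\]
By Lemma~\ref{lem:row}, $\hat\eta^s(\{(x,0)\})\gtrsim x^{3/2}$. With \eqref{eq:square} this gives $\hat\eta^s(B_r)\asymp r^{3/2}$, and \eqref{eq:dyadic} gives the variance.

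(ii) Given a bounded interval, choose an integrable $\psi\ge0$ which is at least $1$ on it and has compactly supported Fourier transform. The periodic measure $\int\nu_{sx}\psi(s)\,ds$ has Fourier coefficients $\sum_up_k(u)\hat\psi(ux)$. They are uniformly bounded, and by \eqref{eq:spread} they vanish for $|k|>C|x|^{-1/4}$. For $0<|x|\le1$, this measure therefore has a density bounded by $C'|x|^{-1/4}$. By \eqref{eq:square} and Lemma~\ref{lem:row},
\[
\int\hat\eta^s(B_r)\,\psi(s)\,ds\lesssim r\int_{0<|x|\le r}|x|^{-1/4}d\hat\eta^{\mathrm{row}}(x)\lesssim r^{9/4}.
\]
Thus $\sum_{n\ge2}n^{-2}2^{9n/4}\hat\eta^s(B_{2^{-n}})$ is finite for almost every $s$. For such $s$ we have $\hat\eta^s(B_r)\lesssim r^{9/4}|\log r|^2$, and we conclude by \eqref{eq:dyadic}.

(iii) Choose smooth functions $f_r$ with $\one_{B_{r/2}}\le f_r\le\one_{B_r}$. By \eqref{eq:gammas} and dominated convergence, both $\hat\eta^s(f_r)$ and $\Var\Phi^s(B_R)$ are continuous in $s$. For each $n\ge1$, each of the following conditions therefore defines an open set of parameters:
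\begin{align*}
&\hat\eta^s(f_r)>r^{3/2+1/n}\text{ for some }r<1/n,
&&\Var\Phi^s(B_R)>nR^2\text{ for some }R>n,\\
&\hat\eta^s(f_r)<r^{9/4-1/n}\text{ for some }r<1/n,
&&\Var\Phi^s(B_R)<R^2/n\text{ for some }R>n.
\end{align*}
The two sets in the first line contain all rationals, and the two in the second line have full measure. So all of them are dense, and their intersection over $n$ is residual. Every $s$ in this intersection has the asserted properties; the lower limit equals $3/2$ because \eqref{eq:square} holds for every $s$.
\end{proof}

\end{document}
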